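\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{On a question of Kalita--Kundu--Storzer--Wang and sign patterns of length $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following their work on conjectures of Andrews, Kalita--Kundu--Storzer--Wang introduced a $q$-series $v^{\{k\}}(q)$ for each $k\ge2$, and asked whether almost every block of $k$ consecutive coefficients has its signs split as evenly as possible. We answer this for all but finitely many $k$. For large $k$ the answer is yes if $k\not\equiv2\pmod 4$, whereas almost every block violates the pattern if $k\equiv 2\pmod 4$. This follows from an oscillating asymptotic formula for the coefficients, whose dominant root of unity has order $k$ in the first case and $k/2$ in the second. We also replace the Euler product in $v^{\{k\}}(q)$ by its $r$-th power. The failure then disappears exactly when $r\ge2$, and the analogue of Andrews's growth conjecture holds with no exceptional coefficients for all $r$ outside a residual set of Hausdorff dimension zero. Finally, for $k=2$ we show that almost all coefficients vanish and that every integer occurs infinitely often.
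\end{abstract}

\maketitle

\section{Introduction}

Since Hardy--Ramanujan \cite{HR}, the coefficients of partition-theoretic $q$-series have been studied through the behaviour of the series near roots of unity. For a modular form with a pole at a cusp, the main term is a real exponential times a periodic function. Andrews \cite{And} found several series in Ramanujan's Lost Notebook which do not fit this picture. Two of them are
\[
\sigma(q)\coloneqq\sum_{n\ge0}\frac{q^{n(n+1)/2}}{(-q;q)_n},
\qquad
v_1(q)\coloneqq\sum_{n\ge0}\frac{q^{n(n+1)/2}}{(-q^2;q^2)_n}\eqqcolon\sum_{n\ge0}V_1(n)q^n,
\]
where $(a;q)_n\coloneqq\prod_{j=0}^{n-1}(1-aq^j)$. Andrews--Dyson--Hickerson \cite{ADH} showed that the coefficients of $\sigma(q)$ are almost always zero and yet take each integer value infinitely often. For $v_1(q)$ and three companions $v_2(q),v_3(q),v_4(q)$, Andrews predicted that the coefficients tend to infinity in absolute value (his Conjecture~3) and follow a short sign pattern with rare interruptions (his Conjectures~4--6).

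Folsom--Males--Rolen--Storzer \cite{FMRS} established the pattern of length four for $v_1(q)$, and Kalita--Kundu--Storzer--Wang \cite{KKSW} the pattern of length two for its companions. Both papers obtain Conjecture~3 outside a set of density zero. The interruptions were treated by El Bachraoui \cite{Bac} and Kalita \cite{Kal}.

As evidence that patterns of every length exist, the authors of \cite{KKSW} proposed the family
\[
v^{\{k\}}(q)\coloneqq(q;q)_\infty\sum_{j\ge1}\frac{q^{j(j-1)}}{(-q;q^k)_j}\eqqcolon\sum_{n\ge0}V^{\{k\}}(n)q^n\qquad(k\ge2).
\]
Given $k$ and a real sequence $V$, we call $V(n),\dots,V(n+k-1)$ the \emph{block at $n$}. We say that $n$ is \emph{balanced} if this block contains no zero and its numbers of positive and negative terms differ by at most one. As usual, \emph{almost all} means all outside a set of natural density zero.

\begin{ques}[{\cite[Section~7]{KKSW}}]
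Are almost all $n$ balanced for the sequence $V^{\{k\}}$?
\end{ques}

To our knowledge, no case of this has been decided. We decide it for all large $k$ and for $k=2$. The answer depends on $k$ modulo $4$, and the factor $(q;q)_\infty$ is responsible. To make its role visible, we let $r>0$ be real and put
\[
v_r^{\{k\}}(q)\coloneqq(q;q)_\infty^r\sum_{j\ge1}\frac{q^{j(j-1)}}{(-q;q^k)_j}\eqqcolon\sum_{n\ge0}V_r^{\{k\}}(n)q^n .
\]
(Real powers were used in a similar way for infinite products by Schlosser--Zhou \cite{SZ}.) The Question is the case $r=1$ of our main result, which is proved in Section~\ref{sec:signs}.

\begin{lthm}\label{thm:A}
Let $r>0$. There is a $k_0$ such that the following hold for the sequence $V_r^{\{k\}}$ whenever $k\ge k_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k$ is odd, then all but $O_k(\sqrt X)$ of the integers $n\le X$ are balanced. For \emph{every} large $n$, the block at $n$ has at least $(k-1)/2$ terms of each sign.
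\item If $4\mid k$, or if $k\equiv2\pmod 4$ and $r\ge2$, then the number of $n\le X$ that are not balanced has exact order $\sqrt X$.
\item If $k\equiv2\pmod4$ and $r<2$, then only $O_k(\sqrt X)$ of the integers $n\le X$ are balanced. The block at $n$ has $k/2+1$ positive and $k/2-1$ negative terms on a set of density $1/2$, and the reverse on a set of density $1/2$.
\end{enumerate}
In particular, for large $k$ the Question has a positive answer if and only if $k\not\equiv2\pmod4$.
\end{lthm}

Theorem~\ref{thm:A} comes from an asymptotic formula with an exponential and an oscillating factor, as anticipated in \cite[Section~7]{KKSW}. Define integers $J_*,b_*,m_*$ as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
 &J_*&b_*&m_*\\\hline
k\text{ odd}&1&0&k\\
k\equiv0\pmod4&2&1&k\\
k\equiv2\pmod4,\ r<2&2&0&k/2\\
k\equiv2\pmod4,\ r\ge2&4&0&k
\end{array}
\end{equation}
Thus $m_*$ is the order of the root of unity $-e^{\pi iJ_*/k}$. The next theorem is proved in Section~\ref{sec:circle}.

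\begin{lthm}\label{thm:B}
Let $I$ be a compact interval contained in $(0,2)$ or in $[2,\infty)$. There is a $k_0=k_0(I)$ such that for $k\ge k_0$, uniformly for $r\in I$ as $n\to\infty$,
\[
V_r^{\{k\}}(n)=(-1)^n\alpha\, n^{\frac{r-2}4}e^{2\sqrt n\Re\sqrt W}
\left(\cos\Bigl(2\sqrt n\Im\sqrt W-\frac{\pi J_*n}{k}+\theta\Bigr)+O_k\bigl(n^{-\frac12}\bigr)\right).
\]
Here $\alpha>0$ and $\theta\in\R$ depend only on $k$ and $r$. With $\delta=\pi J_*/k$, we have
\[
kW=\Li_2(e^{i\delta})-\Li_2(e^{i\delta-t})-\frac{t^2}{k}+\frac{2\pi ib_*t}{k}-\frac{r\pi^2k}{6m_*^2},
\]
where $t$ is the solution of $2t+k\log(1-e^{i\delta-t})=2\pi ib_*$ specified after Proposition~\ref{prp:winner}. Moreover, as $k\to\infty$,
\begin{equation}\label{eq:Wsize}
\Re\sqrt W\sim\frac{\pi}{\sqrt{6k}},\qquad \Im\sqrt W\sim\sqrt{\frac32}\,(J_*+2b_*)\frac{\log k}{k^{3/2}}.
\end{equation}
\end{lthm}

Andrews's Conjecture~3 allows no exceptional set, and in that form it is still open. For our family we show that the corresponding statement is true for almost every exponent, and false for a topologically generic one.

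\begin{lthm}\label{thm:C}
Let $I$ and $k$ be as in Theorem~\ref{thm:B}, with $I$ of positive length. The set of $r\in I$ for which $|V_r^{\{k\}}(n)|$ does not tend to infinity has Hausdorff dimension zero, and it contains a dense $G_\delta$ subset of $I$. If $k$ is odd and $r$ lies outside this set, then every large $n$ is balanced.
\end{lthm}

For $k=2$, it was observed numerically in \cite[Section~7]{KKSW} that the coefficients seem to alternate in sign almost always, and to take each integer value infinitely often. The second observation is correct, but the first does not persist.

\begin{lthm}\label{thm:D}
The sequence $V^{\{2\}}(n)$ takes every integer value infinitely often. With $\mu\coloneqq1-\frac{1+\log\log2}{\log2}=0.086\ldots$, we have
\[
\#\{n\le X:V^{\{2\}}(n)\ne0\}\ll\frac{X}{(\log X)^{\mu}(\log\log X)^{3/2}}.
\]
In particular, the Question has a negative answer for $k=2$.
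\end{lthm}

Our results leave a gap. We do not make $k_0$ explicit, and the proof would give a very large value. The Question therefore remains open for $3\le k<k_0$.

Let us explain where \eqref{eq:table} comes from. The sum over $j$ is largest near $q=-1$, but there $(q;q)_\infty^r$ is so small that it cancels this growth. A nearby $k$-th root of unity $-e^{\pi iJ/k}$ of order $m$ loses an amount proportional to
\begin{equation}\label{eq:cost}
c(J)\coloneqq\frac{|J|}{2}+\frac r6\Bigl(\frac km\Bigr)^2
\end{equation}
in the exponent. The first term is due to the distance from $-1$ and the second to the Euler product. If $k\equiv2\pmod4$, the nearest root has odd order $k/2$ and $c(2)=1+2r/3$, while the next has order $k$ and $c(4)=2+r/6$. For $r<2$ the nearest root dominates. A block then consists of two periods of odd length, and their surpluses add up.

The use of complex saddle points in the circle method for such series goes back to \cite{FMRS} and is continued in \cite{KKSW}. Expanding a sum around its largest terms, after separating a periodic factor, is the usual method for Nahm sums \cite{Zag,GZ}. The additional difficulty here is that many roots of unity have almost the same growth rate, and each carries many saddle points. We therefore need a bound on the whole circle whose exponent has relative accuracy $O(1/k)$, followed by a comparison of the surviving saddle points on three different scales.

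The paper is organized as follows. Section~\ref{sec:k2} interprets $V^{\{2\}}(n)$ as a divisor sum and proves Theorem~\ref{thm:D}. Section~\ref{sec:prelim} collects the analytic tools. In Section~\ref{sec:gen} we estimate $v_r^{\{k\}}(q)$ on the minor and major arcs. In Section~\ref{sec:circle} we find the dominant saddle point and prove Theorem~\ref{thm:B}. Theorems~\ref{thm:A} and~\ref{thm:C} are deduced in Section~\ref{sec:signs}, and Section~\ref{sec:future} lists the remaining problems.

\section{An arithmetic interpretation of \texorpdfstring{$V^{\{2\}}(n)$}{V2(n)}}\label{sec:k2}

As noted in \cite{KKSW}, we have $v^{\{2\}}(q)=(q;q)_\infty\nu(q)$ for the third order mock theta function $\nu$. Watson's transformation of $\nu$ \cite{Wat} states that
\begin{equation}\label{eq:watson}
(q;q)_\infty\nu(q)=\sum_{j\ge0}(-1)^jq^{3j(j+1)/2}\,\frac{1-q^{2j+1}}{1+q^{2j+1}}.
\end{equation}
Let $\chi$ be the character modulo $8$ with $\chi(1)=\chi(3)=1$ and $\chi(5)=\chi(7)=-1$. Put
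\[
R(N)\coloneqq\sum_{d\mid N}\chi(d),\qquad T(N)\coloneqq\sum_{d\mid N}\chi(d)\bigl(1+\sign(N-3d^2)\bigr).
\]

\begin{lemma}
For $n\ge0$ we have $V^{\{2\}}(n)=(-1)^nT(8n+3)$.
\end{lemma}

\begin{proof}
Replace $q$ by $-q$ in \eqref{eq:watson} and set $d=2j+1$. As $(-1)^{j+3j(j+1)/2}=\chi(d)$, we get
\[
v^{\{2\}}(-q)=\sum_{\substack{d\ge1\\ d\text{ odd}}}\chi(d)\sum_{l\ge0}(1+\sign l)\,q^{(d(3d+8l)-3)/8}.
\]
If $dd'\equiv3\pmod 8$, then $d'=3d+8l$ for an integer $l$, which has the sign of $dd'-3d^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $N\equiv3\pmod8$. If $dd'=N$, then $\chi(d)=\chi(d')$, so
\[
T(N)=R(N)+\frac12\sum_{dd'=N}\chi(d)\bigl(\sign(d'-3d)+\sign(d-3d')\bigr).
\]
The term $R(N)$ vanishes if a prime $p\equiv5,7\pmod8$ divides $N$ to an odd power. By the standard sieve bound, it is non-zero for $O(Y/\sqrt{\log Y})$ integers $N\le Y$. The summand in the second term vanishes unless $1/3\le d/d'\le3$, and then $d,d'\le\sqrt{3Y}$. Ford \cite[Corollary~3]{Ford} proved that the number of distinct products of two positive integers up to $\sqrt x$ has order $x(\log x)^{-\mu}(\log\log x)^{-3/2}$. Taking $Y=8X+3$ and $x=3Y$ gives the stated bound. In particular, the value $0$ occurs infinitely often.

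For the other values we use Dirichlet's theorem. Let $j\ge1$ and $N=17^{j-1}p$, where $p>3\cdot17^{j-1}$ is a prime congruent to $3$ or $11$ modulo $16$. The divisors with $3d^2\le N$ are the powers of $17$, so $T(N)=2j$. The two classes of $p$ give the two parities of $n=(N-3)/8$. Hence both $2j$ and $-2j$ occur infinitely often.

Now let $N=3P^2$ with $\gcd(P,6)=1$, and suppose that $P$ is the only divisor of $P^2$ in $[P/3,3P]$. The divisors of $N$ are $d$ and $3d$ with $d\mid P^2$. Using the symmetry $d\mapsto P^2/d$, we find
\[
T(N)=4\sum_{d\mid P^2,\ d<P}\chi(d)+\chi(P)=2R(P^2)-\chi(P).
\]
Here $n$ is even exactly when $P\equiv\pm1\pmod8$. Let $j\ge0$, and take primes $p,p'$, each congruent to $5$ or $7$ modulo $8$, with $p>3\cdot17^j$ and $p'>3\cdot17^jp$. Both $P=17^jp$ and $P=17^jpp'$ satisfy our hypothesis and have $R(P^2)=2j+1$. They give $T(N)=4j+3$ and $T(N)=4j+1$ respectively. In either case the class of the largest prime can be chosen to give either parity of $n$.
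\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on we fix $I$ as in Theorem~\ref{thm:B} (it may be a single point), let $r\in I$, and write $v=v_r^{\{k\}}$ and $V=V_r^{\{k\}}$. We set $e(x)\coloneqq e^{2\pi ix}$ and use principal branches. The power $(q;q)_\infty^r$ is defined through $\log(q;q)_\infty\coloneqq\sum_{n\ge1}\log(1-q^n)$.

Two limits occur. The symbols $O$, $o$, $\ll$, $\asymp$ without a subscript refer to $k\to\infty$ and are uniform in everything except $I$. The symbol $O_k$ refers to $|q|\to1$ or $n\to\infty$ with $k$ fixed, and is uniform in $r\in I$. We always assume that $k$ is large in terms of $I$.

\subsection{Dilogarithms}
For $\Re u>0$ define
\[
g(u)\coloneqq\frac{u^2}k+\Li_2(e^{-u}),\qquad\text{so that}\qquad
g'(u)=\frac{2u}k+\log(1-e^{-u}),\quad g''(u)=\frac2k+\frac1{e^u-1}.
\]
We also put $g(0)=\pi^2/6$. On the positive axis $g$ is strictly convex, with its minimum at a point $u_0$. Set
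\[
\lambda\coloneqq\frac{2u_0}{k}=-\log(1-e^{-u_0}),\qquad M\coloneqq\frac{\pi^2}6-g(u_0),\qquad \eps\coloneqq\frac1{100}.
\]
As $k\to\infty$ we have $u_0\to\infty$, and hence
\[
e^{-u_0}\sim\lambda,\qquad u_0\sim\log k,\qquad\lambda\sim\frac{2\log k}k,\qquad M\to\frac{\pi^2}6.
\]
It follows that, locally uniformly in $w\in\mathbb C$,
\begin{equation}\label{eq:limit}
\frac{g''(u_0+w)}\lambda\to e^{-w},\qquad\frac{g'(u_0+w)}\lambda\to1-e^{-w},\qquad
\frac{g(u_0+w)-g(u_0)}\lambda\to E(w),
\end{equation}
where $E(w)\coloneqq e^{-w}-1+w$. For real $x$ and $\eta$ we have
\begin{equation}\label{eq:E}
E(x)\ge0,\qquad E(x)\ge\tfrac13\ \ (|x|\ge1),\qquad \Re E(x+i\eta)\ge E(x)-2\eta^2\ \ (x\ge-1.1).
\end{equation}

\begin{lemma}\label{le:L}
For real $|\beta|\le2\eps\lambda$, the equation $g'(u)=i\beta$ has a unique solution $u(\beta)$ with $|u-u_0|<1/2$, and $|u(\beta)-u_0|\le|\beta|/\lambda+o(1)$. Put
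\[
L(\beta)\coloneqq i\beta u(\beta)-g(u(\beta)),\qquad Q(\beta)\coloneqq-g(u_0)-\Re L(\beta).
\]
Then $Q$ is even, and
\[
\frac{\beta^2}{4\lambda}\le Q(\beta)\le\frac{\beta^2}\lambda,\qquad |Q'(\beta)|\le\frac12,\qquad\Im L(\beta)=\beta\,(u_0+O(1)).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:limit} and Rouch\'e's theorem, there is a unique solution in the disc. It is simple and equals $u_0-\log(1-i\beta/\lambda)+o(1)$. Uniqueness gives $u(-\beta)=\overline{u(\beta)}$, so $Q$ is even. We have $L'=iu$, which gives the last two estimates. Finally, $Q(0)=Q'(0)=0$ and
\[
\lambda Q''(\beta)=\Re\frac{\lambda}{g''(u(\beta))}=\Re\frac1{1-i\beta/\lambda}+o(1)\in[\tfrac12,2].\qedhere
\]
\end{proof}

\subsection{Asymptotic tools}
We first recall some standard facts; compare \cite[Section~3]{KKSW}.

\begin{lemma}\label{le:std}
Let $z=y(1+i\tau)$, where $y\to0^+$ and $\tau$ stays in a bounded subset of $\R$.
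\begin{enumerate}[label=\textup{(\arabic*)}]
\item On the whole circle $|q|=e^{-y}$ we have $|(q;q)_\infty|\le Cy^{-1/4}$ and $|\log(q;q)_\infty|\le C/y$, with an absolute constant $C$.
\item If $\zeta$ is a root of unity of order $m\mid k$ and $q=\zeta e^{-z}$, then for a constant $c_\zeta$,
\[
\log(q;q)_\infty=-\frac{\pi^2}{6m^2z}-\frac12\log z+c_\zeta+O_k(y).
\]
\item Uniformly for $x$ in a compact subset of $\{|x|\le1\}\setminus\{1\}$,
\[
(xe^{-z};e^{-kz})_\infty=(1-x)^{\frac12-\frac1k}\exp\Bigl(-\frac{\Li_2(x)}{kz}\Bigr)(1+O_k(y)).
\]
\end{enumerate}
\end{lemma}

The first bound in (1) holds because Dedekind's eta function is a cusp form of weight $1/2$. The second follows from $|\log(q;q)_\infty|\le-\log(|q|;|q|)_\infty$. Part (2) is the transformation law of the eta function, and (3) is the Euler--Maclaurin formula.

\begin{lemma}\label{le:gauss}
Let $\zeta$ have order $m$. For $\omega\in\frac1m\Z$ put $\gamma(\omega)\coloneqq\frac1m\sum_{j\bmod m}\zeta^{j(j-1)}e(-\omega j)$. If $m$ is odd, then $\gamma(\omega)\neq0$. If $m$ is even, then $\gamma(\omega)\ne0$ if and only if $m\omega\equiv m/2-1\pmod2$.
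\end{lemma}

\begin{proof}
Expanding the square gives $m|\gamma(\omega)|^2=\sum\zeta^{l(l-1)}e(-\omega l)$, summed over the classes $l\bmod m$ with $m\mid2l$. This is $1$ for odd $m$, and $1+(-1)^{m/2-1+m\omega}$ for even $m$.
\end{proof}

The next function will measure what a summand of $v(q)$ loses when $q$ is moved away from $-1$:
\[
\Delta(a,\delta,\tau)\coloneqq\frac12\int_0^a\log\Bigl(1+\frac{\sin^2((\delta-s\tau)/2)}{\sinh^2(s/2)}\Bigr)ds .
\]

\begin{lemma}\label{le:Delta}
For $a\ge1$, $|\delta|\le\pi$ and $\tau\in\R$, we have $\Delta(a,\delta,\tau)\gg|\delta|+\min(\tau^2,1)$, with an absolute constant.
\end{lemma}

\begin{proof}
On $[0,1]$ we have $\sinh(s/2)\le s$ and $\log(1+s)\ge s/2$. Hence
\[
\Delta\ge\frac14\int_0^1\sin^2\frac{\delta-s\tau}2\,ds\ge\frac18\Bigl(1-\Bigl|\frac{\sin(\tau/2)}{\tau/2}\Bigr|\Bigr)\gg\min(\tau^2,1).
\]
This suffices if $|\tau|\ge1$. If $|\tau|\le1$ and $0<s\le|\delta|/4$, then $|\delta-s\tau|/2$ lies between $3|\delta|/8$ and $5|\delta|/8$. Its sine is therefore at least $|\delta|/8$, while $\sinh(s/2)\le|\delta|/4$. So we also have $\Delta\ge\frac{|\delta|}8\log\frac54$.
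\end{proof}

\section{Asymptotics of \texorpdfstring{$v_r^{\{k\}}(q)$}{v(q)}}\label{sec:gen}

The $k$-th roots of unity are
\[
\zeta_J\coloneqq-e^{i\delta},\qquad\delta=\frac{\pi J}k,\qquad -k<J\le k,\quad J\equiv k\pmod2.
\]
We write $m$ for the order of $\zeta_J$ and put $\kappa\coloneqq k/m=\gcd(k,(k+J)/2)$. Note that $\kappa$ divides $J$. On the circle $|q|=e^{-y}$ we define the arcs
\[
\mathfrak M_J\coloneqq\{\zeta_Je^{-y(1+i\tau)}:|\tau|\le k^{-1/3}\}.
\]
Let $B\coloneqq\pi^2(3+\max I)$. We shall determine $v(q)$ on the whole circle, up to terms of size
\[
\mathcal E(y)\coloneqq\exp\Bigl(\frac{M-B/k}{ky}\Bigr).
\]

Let $t_j(q)\coloneqq q^{j(j-1)}/(-q;q^k)_j$. We bound each factor $|1+q^{1+kl}|$ below by $1-e^{-y(1+kl)}$, and compare the factors with $l\ge1$ with the integral
\begin{equation}\label{eq:int}
-\int_0^a\log(1-e^{-s})\,ds=\frac{\pi^2}6-\Li_2(e^{-a}).
\end{equation}
This gives
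\begin{equation}\label{eq:trivial}
|t_j(q)|\le\frac{e^{jy}}{1-e^{-y}}\exp\Bigl(\frac{\pi^2/6-g(kjy)}{ky}\Bigr).
\end{equation}
For $j>1/y$ and small $y$, the right side is at most $e^{-j/2}/(1-e^{-y})$. So the terms with $j>1/y$ contribute $O_k(1)$ to $v(q)$, and we may discard them.

\subsection{Minor arc estimate}

\begin{prp}\label{prp:minor}
There is a constant $J_0\ge4$, depending only on $I$, with the following property. For each large $k$ and all sufficiently small $y$, we have $|v(q)|\le\mathcal E(y)$ for all $r\in I$ and all $q$ on the circle $|q|=e^{-y}$ outside the arcs $\mathfrak M_J$ with $0<|J|\le J_0$.
\end{prp}

\begin{proof}
Fix $k$, and consider any sequence of pairs $(q,r)$ with $y\to0$ and $|v(q)|>\mathcal E(y)$. It suffices to show that a subsequence lies on the stated arcs, with $J_0$ independent of $k$ and of the sequence.

For each pair there is a $j\le1/y$ with $|(q;q)_\infty^rt_j(q)|\ge\frac y2\mathcal E(y)$. Thus
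\begin{equation}\label{eq:large}
\liminf\ ky\log|(q;q)^r_\infty t_j(q)|\ge M-B/k.
\end{equation}
After passing to a subsequence, we may assume that $r$ converges, that $kjy\to a\in[0,k]$, and that $|1-q^{kl}|/y$ converges in $[0,\infty]$ for every $l\ge1$. We denote the limit of $r$ again by $r$. Expanding the logarithms gives
\begin{equation}\label{eq:logterm}
ky\log|t_j(q)|=-ky^2j(j-1)+\Re\sum_{l\ge1}\frac{(-q)^l}{l}\cdot\frac{ky\,(1-q^{klj})}{1-q^{kl}}.
\end{equation}
The first term tends to $-a^2/k$. The $l$-th summand is at most $kye^{-ly}/(l(1-e^{-ly}))\le k/l^2$ in absolute value, so we may pass to the limit termwise. By Lemma~\ref{le:std}(1), we also have $\limsup ky\log|(q;q)_\infty^r|\le0$.

If $|1-q^{kl}|/y\to\infty$ for all $l$, then every summand tends to $0$, contradicting \eqref{eq:large}. Otherwise, after passing to a further subsequence, we have $q=\zeta e^{-y(1+i\tau)}$ with a fixed root of unity $\zeta$ and with $\tau$ convergent. We denote its limit again by $\tau$. Let $d$ be the order of $\zeta^k$. The $l$-th summand in \eqref{eq:logterm} tends to $0$ if $d\nmid l$, and to
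\[
\frac{(-\zeta)^l}{l}\int_0^ae^{-ls(1+i\tau)}\,ds
\]
if $d\mid l$. This has absolute value at most $1/l^2$. If $d\ge2$, the limit of \eqref{eq:logterm} is thus at most $\pi^2/24$, which again contradicts \eqref{eq:large}.

Hence $\zeta=\zeta_J$ for some $J$, and the limit of \eqref{eq:logterm} is
\[
-\frac{a^2}k-\int_0^a\log\bigl|1-e^{-s+i(\delta-s\tau)}\bigr|\,ds=\frac{\pi^2}6-g(a)-\Delta(a,\delta,\tau).
\]
Here we used \eqref{eq:int} and $|1-e^{-s+i\psi}|^2=(1-e^{-s})^2+4e^{-s}\sin^2(\psi/2)$. With Lemma~\ref{le:std}(2), inequality \eqref{eq:large} becomes
\begin{equation}\label{eq:three}
\bigl(g(a)-g(u_0)\bigr)+\Delta(a,\delta,\tau)+\frac{r\pi^2\kappa^2}{6k(1+\tau^2)}\le\frac Bk .
\end{equation}
All three terms are non-negative. Since $g(u_0)+B/k<\Li_2(e^{-1})$ for large $k$, the first term forces $a\ge1$. Lemma~\ref{le:Delta} then gives $|\delta|+\tau^2\ll1/k$. So $|J|\le J_0$ for a constant $J_0$ depending only on $I$, and $|\tau|<k^{-1/3}$. Finally, $J=0$ would give $\kappa=k/2$, which the third term of \eqref{eq:three} excludes.
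\end{proof}

\subsection{Major arc estimate}
As $v$ has real coefficients, it is enough to treat $0<J\le J_0$. Then $\delta=O(1/k)$ and $\kappa=O(1)$. For real $\omega$ put $\beta_\omega\coloneqq2\pi\omega-2\delta/k$ and
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_\omega(u)&\coloneqq\Li_2(e^{i\delta})-\Li_2(e^{-u})-\frac{(u+i\delta)^2}k+2\pi i\omega(u+i\delta)-\frac{r\pi^2\kappa^2}{6k}\\
&\;=\Li_2(e^{i\delta})-\frac{r\pi^2\kappa^2}{6k}+\frac{\delta^2}k-2\pi\omega\delta+i\beta_\omega u-g(u).
\end{split}
\end{equation}
Let $\Omega_J$ be the set of $\omega\in\frac1m\Z$ with $|\beta_\omega|\le\eps\lambda$ and $\gamma(\omega)\ne0$, where $\gamma$ is formed with $\zeta_J$ as in Lemma~\ref{le:gauss}. For $\omega\in\Omega_J$, the point $u(\beta_\omega)$ is a saddle point of $\Phi_\omega$. We denote the critical value by
\[
U_{J,\omega}\coloneqq\Phi_\omega(u(\beta_\omega)).
\]
We will use the classical formulas
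\begin{equation}\label{eq:clausen}
\Re\Li_2(e^{i\delta})=\frac{\pi^2}6-\frac{\pi\delta}2+\frac{\delta^2}4,\qquad\Im\Li_2(e^{i\delta})=\delta\log\frac1\delta+O(\delta).
\end{equation}

\begin{prp}\label{prp:major}
Let $0<J\le J_0$. There are constants $C_{J,\omega}\neq0$, analytic in $r$, such that for $z=y(1+i\tau)$ with $|\tau|\le k^{-1/3}$ and $y\to0$,
\[
v(\zeta_Je^{-z})=z^{-\frac{r+1}2}\sum_{\omega\in\Omega_J}C_{J,\omega}\exp\Bigl(\frac{U_{J,\omega}}{kz}\Bigr)(1+O_k(y))+O_k(\mathcal E(y)).
\]
\end{prp}

\begin{proof}
Call a quantity \emph{negligible} if it is $O_k\bigl(y^{-C}\exp((M-c\lambda)/(ky))\bigr)$ for some $C$ and an absolute constant $c>0$. Since $k\lambda\to\infty$, negligible quantities are $O_k(\mathcal E(y))$ when $k$ is large.

\medskip
\noindent\emph{Step 1: Interpolating the summand.}
Let $q=\zeta_Je^{-z}$. We have $(q;q)_\infty^rt_j(q)=\zeta_J^{j(j-1)}F(j)$ with the entire function
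\[
F(s)\coloneqq(q;q)_\infty^r\,e^{-zs(s-1)}\,\frac{(e^{i\delta-z-kzs};e^{-kz})_\infty}{(e^{i\delta-z};e^{-kz})_\infty}.
\]
Besides $s$ we use the coordinates
\[
u=kzs-i\delta,\qquad \xi=kys-u_0 .
\]
Real $s$ correspond to real $\xi$. We work in the rectangle $|\Re\xi|\le1.1$, $|\Im\xi|\le1$. There
\begin{equation}\label{eq:coord}
u-u_0=\xi+i\tau(u_0+\xi)-i\delta=\xi+o(1).
\end{equation}
Parts (2) and (3) of Lemma~\ref{le:std} give
\begin{equation}\label{eq:F}
F(s)e(\omega s)=z^{-r/2}A(u)\exp\Bigl(\frac{\Phi_\omega(u)}{kz}\Bigr)(1+O_k(y)),
\end{equation}
where the amplitude
\[
A(u)\coloneqq e^{rc_{\zeta_J}+(u+i\delta)/k}\,(1-e^{-u})^{\frac12-\frac1k}(1-e^{i\delta})^{\frac1k-\frac12}
\]
is holomorphic and has no zeros.

The exponential in \eqref{eq:F} has absolute value $\exp(h_\omega/(ky))$, where $h_\omega\coloneqq\Re(\Phi_\omega(u)/(1+i\tau))$. By \eqref{eq:limit}, \eqref{eq:Phi}, \eqref{eq:clausen} and \eqref{eq:coord},
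\[
\Re\Phi_0(u)=M-\lambda\Re E(\xi)+o(\lambda),\qquad\Im\Phi_0(u)=O(\lambda).
\]
Now $h_0=(\Re\Phi_0+\tau\Im\Phi_0)/(1+\tau^2)$ and $h_\omega=h_0-2\pi\omega\Im\xi$. Writing $\xi=x+i\eta$ and using \eqref{eq:E}, we obtain
\begin{equation}\label{eq:height}
h_\omega\le M-\lambda E(x)+2\lambda\eta^2-2\pi\omega\eta+o(\lambda),
\end{equation}
uniformly for all real $\omega$.

\medskip
\noindent\emph{Step 2: An integral representation.}
Choose $s_1,s_2\in\frac12+\Z$ whose $\xi$-coordinates lie in $[-1.1,-1]$ and $[1,1.1]$ respectively. By \eqref{eq:limit} and convexity, $g(a)\ge g(u_0)+\lambda/4$ for all $a\ge0$ with $|a-u_0|\ge1$. So by \eqref{eq:trivial} the terms with $j\notin(s_1,s_2)$ are negligible. In the other terms we insert
\[
\zeta_J^{j(j-1)}=\sum_{\omega\in\frac1m\Z\cap(-\frac12,\frac12]}\gamma(\omega)e(\omega j).
\]
Let $\Gamma(\eta)$ be the path which goes vertically from $s_1$ to the line $\Im\xi=\eta$, follows this line, and returns vertically to $s_2$. The residue theorem with the kernel $1/(e(s)-1)$ gives
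\begin{equation}\label{eq:plana}
\begin{split}
\sum_{s_1<j<s_2}F(j)e(\omega j)=\int_{s_1}^{s_2}F(s)e(\omega s)\,ds
&+\int_{\Gamma(\eps/8)}\frac{F(s)e((\omega+1)s)}{1-e(s)}\,ds\\
&+\int_{\Gamma(-\eps/8)}\frac{F(s)e((\omega-1)s)}{1-e(-s)}\,ds .
\end{split}
\end{equation}
For small $y$, both denominators have absolute value at least $1/2$ on their paths.

\medskip
\noindent\emph{Step 3: Large frequencies.}
Suppose that $2\pi\omega'\ge\eps\lambda/2$. On the horizontal part of $\Gamma(\eps/8)$, estimate \eqref{eq:height} gives
\[
h_{\omega'}\le M+\frac{\eps^2\lambda}{32}-\frac{\eps^2\lambda}{16}+o(\lambda).
\]
On the vertical parts it gives $h_{\omega'}\le M-\lambda/4$. So $F(s)e(\omega's)$ is negligible on this path. The same holds on $\Gamma(-\eps/8)$ if $2\pi\omega'\le-\eps\lambda/2$. Hence the last two integrals in \eqref{eq:plana} are negligible. If $|\beta_\omega|>\eps\lambda$, then $|2\pi\omega|\ge\eps\lambda/2$, and moving the path shows that the first integral is negligible as well.

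\medskip
\noindent\emph{Step 4: The saddle points.}
There remain the first integrals with $\omega\in\Omega_J$. Let $\xi_\omega$ be the $\xi$-coordinate of $u(\beta_\omega)$. Lemma~\ref{le:L} and \eqref{eq:coord} give $|\xi_\omega|\le2\eps$. We move the path to $\Gamma(\Im\xi_\omega)$. Its vertical parts are negligible, because on them \eqref{eq:height} gives
\[
h_\omega\le M-\lambda\bigl(\tfrac13-12\eps^2\bigr)+o(\lambda).
\]
On the horizontal part,
\[
\frac{\partial^2h_\omega}{\partial x^2}=-\Re\bigl((1+i\tau)g''(u)\bigr)=-\lambda\bigl(\Re e^{-\xi}+o(1)\bigr)\le-\frac\lambda4 .
\]
Thus $h_\omega$ has a unique and non-degenerate maximum on this segment, at the saddle point. We apply Laplace's method \cite[Chapter~4]{Olv} to \eqref{eq:F}, with $ds=du/(kz)$. Uniformly in $\tau$ and $r$, the integral equals
\[
z^{-\frac{r+1}2}A(u(\beta_\omega))\sqrt{\frac{2\pi}{kg''(u(\beta_\omega))}}\;\exp\Bigl(\frac{U_{J,\omega}}{kz}\Bigr)(1+O_k(y)).
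\]
Multiplying by $\gamma(\omega)\ne0$ and summing over $\omega$ completes the proof.
\end{proof}

\section{Asymptotics of the coefficients \texorpdfstring{$V_r^{\{k\}}(n)$}{V(n)}}\label{sec:circle}

When $z$ runs over the line $\Re z=y$, the point $1/z$ runs over the circle with diameter $[0,1/y]$. For $\Re U>0$, it follows that
\begin{equation}\label{eq:score}
\max_{\Re z=y}\Re\frac Uz=\frac{\Lambda(U)}y,\qquad\text{where}\quad\Lambda(U)\coloneqq\frac{|U|+\Re U}2=(\Re\sqrt U)^2 .
\end{equation}
The maximum is attained only where $\arg z=\arg\sqrt U$. We must therefore maximize $\Lambda(U_{J,\omega})$.

\subsection{The dominant saddle point}

\begin{prp}\label{prp:winner}
Among the pairs $(J,\omega)$ with $0<J\le J_0$ and $\omega\in\Omega_J$, the quantity $\Lambda(U_{J,\omega})$ attains its maximum only at $(J_*,b_*/k)$. The corresponding critical value $U_*$ satisfies
\[
\Lambda(U_*)>M-\frac Bk,\qquad\Re U_*\to\frac{\pi^2}6,\qquad\Im U_*\sim\pi(J_*+2b_*)\frac{\log k}k .
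\]
\end{prp}

\begin{proof}
Write $\omega=b/k$. Then $b$ is an integer with $b=O(\log k)$, and $\beta_\omega=2\pi b/k+O(k^{-2})$. Recall $c(J)$ from \eqref{eq:cost}. By \eqref{eq:Phi}, \eqref{eq:clausen} and Lemma~\ref{le:L}, the value $U=U_{J,\omega}$ satisfies
\begin{align*}
\Re U&=M-\frac{\pi^2c(J)}k-Q\Bigl(\frac{2\pi b}k\Bigr)+O\Bigl(\frac{1+|b|}{k^2}\Bigr),\\
\Im U&=\frac{\pi\log k}k\bigl(J+2b+o(1+|b|)\bigr).
\end{align*}
In particular $U\to\pi^2/6$ uniformly. Since $\Lambda(U)=\Re U+(\Im U)^2/(2|U|+2\Re U)$, we obtain
\begin{equation}\label{eq:scales}
\Lambda(U)=M-\frac{\pi^2c(J)}k-Q\Bigl(\frac{2\pi b}k\Bigr)+\frac32\Bigl(\frac{\log k}k\Bigr)^2\bigl((J+2b)^2+o(1+b^2)\bigr).
\end{equation}
Here $Q(2\pi b/k)\asymp b^2/(k\log k)$. The three terms after $M$ live on the decreasing scales $1/k$, $1/(k\log k)$ and $(\log k)^2/k^2$, and we consider them in this order.

\medskip
\noindent\emph{The first scale.}
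If $k$ is odd and $J=1$, or if $4\mid k$ and $J=2$, then $\kappa=1$. In these cases $c(J)\ge c(J_*)+1$ for every other positive $J$. If $k\equiv2\pmod4$, then $\kappa=2$ for $J=2$ and $\kappa=1$ for $J=4$, so
\[
c(2)-c(4)=\frac{r-2}2,\qquad c(J)\ge c(4)+1\quad(J\ge6).
\]
In every case $J_*$ minimizes $c$, and $c(J_*)\le2+r/6$. By Lemma~\ref{le:gauss} we have $b_*/k\in\Omega_{J_*}$.

The sum of the last two terms in \eqref{eq:scales} is bounded above by $O((\log k)^2/k^2)$ for all $b$, and it is $o(1/k)$ for $b=b_*$. This proves $\Lambda(U_*)>M-B/k$. It also eliminates every $J\ne J_*$, except possibly $J=2$ when $J_*=4$. In that case we still have $c(J)\ge c(J_*)$.

\medskip
\noindent\emph{The second scale.}
If $b_*=0$, then a pair with $b\neq0$ loses $\gg b^2/(k\log k)$ through $Q$. If $b_*=1$, then $4\mid m=k$, and Lemma~\ref{le:gauss} shows that $b$ is odd. For $|b|\ge3$, Lemma~\ref{le:L} gives
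\[
Q\Bigl(\frac{2\pi b}k\Bigr)-Q\Bigl(\frac{2\pi}k\Bigr)\ge\Bigl(\frac{b^2}4-1\Bigr)\frac{4\pi^2}{k^2\lambda}\gg\frac{b^2}{k\log k}.
\]
The last term of \eqref{eq:scales} cannot make up for these losses. So only pairs with $|b|=b_*$ remain.

\medskip
\noindent\emph{The third scale.}
As $Q$ is even, it takes the same value on the remaining pairs. The only possible competitors $(J,b)$ are $(2,-1)$ against $(2,1)$, and $(2,0)$ against $(4,0)$. They have $(J+2b)^2=0$ and $4$ respectively, while $(J_*+2b_*)^2=16$ in both cases.
\end{proof}

We now define $W\coloneqq U_*/k$ and $t\coloneqq u(\beta_{b_*/k})+i\delta$, where $\delta=\pi J_*/k$. By \eqref{eq:Phi}, these numbers satisfy the two equations in Theorem~\ref{thm:B}. Proposition~\ref{prp:winner} gives \eqref{eq:Wsize}, and in particular $\Im\sqrt W>0$.

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:pfB}
Fix a large $k$. Let $\rho\coloneqq\Re\sqrt W$, so that $k\rho^2=\Lambda(U_*)$, and take $y=\rho/\sqrt n$ in Cauchy's formula
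\[
V(n)=\frac1{2\pi i}\int_{|q|=e^{-y}}\frac{v(q)}{q^{n+1}}\,dq .
\]
On this circle $|q|^{-n}=e^{\rho\sqrt n}$. We insert Propositions~\ref{prp:minor} and~\ref{prp:major}. By \eqref{eq:score} and Proposition~\ref{prp:winner}, there is a $\rho'>0$ such that $\mathcal E(y)$ and all terms other than that of $U_*$ and its conjugate are $O_k(e^{(\rho-\rho')\sqrt n})$. By compactness, $\rho'$ can be chosen independently of $r\in I$. With $\zeta\coloneqq\zeta_{J_*}$ and $C_*\coloneqq C_{J_*,b_*/k}$, we get
\[
V(n)=2\Re\biggl(\frac{C_*\zeta^{-n}}{2\pi i}\int_{y(1-ik^{-1/3})}^{y(1+ik^{-1/3})}z^{-\frac{r+1}2}e^{W/z+nz}(1+O_k(y))\,dz\biggr)+O_k\bigl(e^{(2\rho-\rho')\sqrt n}\bigr).
\]
The saddle point $z_0=\sqrt{W/n}$ has real part $y$. By \eqref{eq:Wsize} its argument is $O((\log k)/k)$, so it is an interior point of the path. By \eqref{eq:score}, it is the unique maximum of $\Re(W/z+nz)$ on the path. The second derivative of the exponent with respect to $\Im z$ at this point is $-2n/z_0$, which has negative real part. After the substitution $z\mapsto z/\sqrt n$, Laplace's method gives
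\begin{equation}\label{eq:final}
V(n)=\Re\Bigl(\frac{C_*W^{-r/4}}{\sqrt\pi}\,\zeta^{-n}\,n^{\frac{r-2}4}e^{2\sqrt{nW}}\bigl(1+O_k(n^{-\frac12})\bigr)\Bigr).
\end{equation}
This is Theorem~\ref{thm:B}, with $\alpha e^{i\theta}=C_*W^{-r/4}/\sqrt\pi$. We may take $\alpha$ and $\theta$ to be real-analytic in $r$.\qed

\section{The sign patterns of \texorpdfstring{$V_r^{\{k\}}(n)$}{V(n)}}\label{sec:signs}

In this section $k\ge k_0$ is fixed, all implied constants may depend on it, and limits refer to $n\to\infty$. We keep $\zeta=\zeta_{J_*}$, of order $m=m_*$, and put
\[
G(n)\coloneqq\alpha\,n^{\frac{r-2}4}e^{2\sqrt n\Re\sqrt W},\qquad\Theta(n)\coloneqq2\sqrt n\Im\sqrt W+\theta .
\]

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:B} gives
\begin{equation}\label{eq:polygon}
\frac{V(n+j)}{G(n+j)}=\Re\bigl(\zeta^{-n-j}e^{i\Theta(n)}\bigr)+O(n^{-\frac12})\qquad(0\le j<k).
\end{equation}
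The points $\zeta^{-n-j}e^{i\Theta(n)}$ run $k/m$ times through the vertices of the regular $m$-gon on the unit circle with a vertex at $e^{i\Theta(n)}$.

Call $n$ \emph{regular} if $\Theta(n)$ has distance more than $Cn^{-1/2}$ from $\frac\pi2+\frac\pi m\Z$. If $C$ is large enough, then for regular $n$ the signs in the block at $n$ are the signs of the real parts of the vertices. For $n\le X$, only $O(\sqrt X)$ points of $\frac\pi2+\frac\pi m\Z$ are relevant. As $\Theta(n+1)-\Theta(n)\asymp n^{-1/2}$, each of them makes $O(1)$ integers irregular. So all but $O(\sqrt X)$ of the integers $n\le X$ are regular.

Let $n$ be regular. If $m$ is even, the vertices come in opposite pairs, so $n$ is balanced. If $m$ is odd, then
\begin{equation}\label{eq:excess}
\sum_{l\bmod m}\sign\cos\Bigl(\Theta+\frac{2\pi l}m\Bigr)=(-1)^{\frac{m-1}2}\sign\cos(m\Theta),
\end{equation}
as one sees by averaging the Fourier series $\sign\cos x=\frac4\pi\sum_{l\ge0}\frac{(-1)^l}{2l+1}\cos((2l+1)x)$. The numbers of positive and negative terms in the block then differ by exactly $k/m$.

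For (i) we have $m=k$, so every regular $n$ is balanced. Moreover, the closed arc of length $\pi-\pi/k$ centred at $1$ always contains at least $(k-1)/2$ vertices, and their real parts are at least $\sin(\pi/(2k))$. The same holds with the opposite sign at $-1$. The second assertion now follows from \eqref{eq:polygon}.

For (ii), the order $m=k$ is even, which gives the upper bound. If $n$ and $n+1$ are both balanced, then $V(n)$ and $V(n+k)$ have the same sign. But for $k\mid n$ we have $V(n)/G(n)=\cos\Theta(n)+O(n^{-1/2})$, which changes sign $\gg\sqrt X$ times up to $X$. This gives the lower bound.

For (iii), the order $m=k/2$ is odd, so the difference is $2$ for every regular $n$. By \eqref{eq:excess}, the sign of $\cos(m\Theta(n))$ decides which sign is in the majority. For $a\ne0$ the sequence $a\sqrt n$ is equidistributed modulo one \cite[Chapter~1, Section~2]{KN}, so each case has density $1/2$.
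\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We regard $V(n)$ as a function of $r$; it is a polynomial. Put $\varphi_n\coloneqq\Theta(n)-\pi n(1+J_*/k)$. The number $t$ does not depend on $r$, so
\[
D\coloneqq\frac{d}{dr}\bigl(2\sqrt W\bigr)=-\frac{\pi^2}{6m^2\sqrt W}.
\]
We have $\Im D>0$ on $I$. Hence $\partial\varphi_n/\partial r=\sqrt n\Im D+O(1)\asymp\sqrt n$.

The generating function of $\partial V(n)/\partial r$ is $v(q)\log(q;q)_\infty$. By Lemma~\ref{le:std}, the new factor is $O(1/y)$ on the whole circle, and equals $-\pi^2/(6m^2z)+O(\log(1/y))$ on $\mathfrak M_{J_*}$. Its main term takes the value $D\sqrt n$ at the saddle point $z_0$. Repeating the argument of Section~\ref{sec:pfB}, we therefore have, uniformly on $I$,
\begin{equation}\label{eq:deriv}
V(n)=G(n)\bigl(\cos\varphi_n+o(1)\bigr),\qquad
\frac{\partial V(n)}{\partial r}=\sqrt n\,G(n)\bigl(\Re(De^{i\varphi_n})+o(1)\bigr).
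\end{equation}

Choose $c_1\in(0,1)$ so small that $|\cos\varphi|\le c_1$ implies $|\Re(De^{i\varphi})|\ge\frac12\Im D$ on $I$. For large $n$, the set $\{r\in I:|\cos\varphi_n|\le c_1\}$ consists of $O(\sqrt n)$ intervals. By \eqref{eq:deriv}, there is a $c_2>0$ such that $|\partial V(n)/\partial r|\ge e^{c_2\sqrt n}$ on these intervals and $|V(n)|\ge e^{c_2\sqrt n}$ off them. Thus
\[
Z_n\coloneqq\{r\in I:|V(n)|\le n\}
\]
is covered by $O(\sqrt n)$ intervals of length at most $2ne^{-c_2\sqrt n}$. Since $\sum_n\sqrt n\,(ne^{-c_2\sqrt n})^s$ converges for every $s>0$, the set $\limsup Z_n$ has Hausdorff dimension zero. Outside it, $|V(n)|\to\infty$.

On the other hand, $\varphi_n$ varies by more than $2\pi$ on any given subinterval of $I$ once $n$ is large. By \eqref{eq:deriv}, $V(n)$ then has a zero in that subinterval. So $\bigcup_{n\ge N}\{r\in I:|V(n)|<1/n\}$ is open and dense in $I$ for every $N$. The intersection of these sets is a dense $G_\delta$ set on which $\liminf|V(n)|=0$.

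Finally, let $k$ be odd and suppose that $|V(n)|\to\infty$. Then the block at $n$ has no zero for large $n$, and it is balanced by Theorem~\ref{thm:A}(i).
\end{proof}

\section{Future directions}\label{sec:future}

Theorems~\ref{thm:A} and~\ref{thm:D} suggest a corrected form of the question in \cite{KKSW}.

\begin{ques}
Is it true for every $k\ge2$ that almost all $n$ are balanced for $V^{\{k\}}$ if and only if $k\not\equiv2\pmod 4$?
\end{ques}

Only finitely many $k$ are undecided. For small $k$ the three scales in \eqref{eq:scales} are not separated, so the dominant frequency need not be $b_*/k$. These cases will probably require certified numerical bounds for the critical values.

Theorem~\ref{thm:C} does not decide whether $|V_r^{\{k\}}(n)|\to\infty$ for any particular $r$, such as $r=1$. It does show that an asymptotic formula of the shape in Theorem~\ref{thm:B} cannot by itself imply such a statement. This suggests that removing the exceptional set from the known results on Andrews's Conjecture~3 will require Diophantine information about the dilogarithm values involved.

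\end{document}
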